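\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\wt}{\widetilde}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Absolutely exotic $4$-manifolds from null-homotopic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Akbulut and Ruberman that a relatively exotic compact $4$-manifold $W$ contains an absolutely exotic pair with the homotopy type of $W$. The pair is made by attaching slice disk exteriors along a link of null-homotopic curves in $\partial W$, whose symmetries are ruled out by linking numbers in a covering space. The proof needs no hyperbolic geometry, doubly slice knots, handle calculus or machine computation, and it allows the boundary to be disconnected or nonorientable.
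\end{abstract}
\maketitle

\section{Introduction}

It is usually much easier to show that one particular boundary map does not extend smoothly over a $4$-manifold than to show that two $4$-manifolds are not diffeomorphic by any map at all. The first kind of exotic behavior is called \emph{relative}, and its basic example is Akbulut's cork~\cite{akbulut:cork}. The second is called \emph{absolute}. Akbulut and Ruberman~\cite{AR} discovered that the first always gives rise to the second. In this paper we give a simpler proof of their result.

\begin{thm}[Akbulut--Ruberman]\label{T:general}
Let $W$ be a compact smooth $4$-manifold with boundary $M$. Suppose that a diffeomorphism $f\colon M\to M$ extends to a homeomorphism $F\colon W\to W$, but to no diffeomorphism of $W$. Then there are compact smooth $4$-manifolds $V$ and $V'$, each smoothly embedded in $W$ and homotopy equivalent to $W$, which are homeomorphic and have diffeomorphic boundaries, but are not diffeomorphic.
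\end{thm}

The best known consequence is the following.

\begin{thm}[Akbulut--Ruberman]\label{T:contractible}
Homeomorphic but non-diffeomorphic pairs exist among compact contractible smooth $4$-manifolds, and among compact smooth $4$-manifolds with the homotopy type of a circle.
\end{thm}

The proof in~\cite{AR} enlarges $W$ by an invertible cobordism, which splices knot exteriors into $M$ along a link. It then controls the diffeomorphisms of the new boundary through its JSJ decomposition. Two special objects are required. One is a link in $M$ with asymmetric hyperbolic complement, obtained by adapting a construction of Paoluzzi and Porti~\cite{PP}. The other is a hyperbolic knot that is asymmetric and doubly slice, with slice disk group $\Z$. Its properties are established by computer and by handle diagrams.

Later work has changed the second object. Akbulut and Y{\i}ld{\i}z~\cite{AY} use a knot in $S^1\times S^2$. The most economical version we know is that of Akbulut, Akhmedov, Park and Y{\i}ld{\i}z~\cite[\S2.2]{AAPY}, written for contractible Stein domains. They add a torus knot summand to the hyperbolic knot of~\cite{AY}, extend diffeomorphisms by the Laudenbach--Po\'enaru theorem, and invert the cobordism by a handle cancellation lemma of Yasui~\cite{yasui}. Their argument still starts from the asymmetric hyperbolic link.

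We keep the splicing and the JSJ argument of~\cite{AR}, but need neither special object. We build the link directly, with three components in each component of $M$, and read off its lack of symmetry from linking numbers. Its components are null-homotopic. For such a link, \emph{any} slice knots give the right homotopy type, and the construction can be undone whatever symmetries those knots have. So we can use sums of torus knots with their mirror images.

The individual devices are old. Gluing slice disk exteriors goes back to Gordon~\cite{gordon}, and linking numbers of lifts appear, for example, in~\cite{KY}. The replacement of an unknotted circle by a $2$-knot exterior, used in Lemma~\ref{L:undo}, is folklore. In that lemma Cerf's theorem plays a role like that of the Laudenbach--Po\'enaru theorem in~\cite{AAPY}.

\subsection{Conventions and classical results}\label{S:classical}
We work smoothly and round all corners. Diffeomorphisms may reverse orientations. Links are ordered and unoriented, and diffeomorphisms of pairs respect the order. A compact connected $3$-manifold with torus boundary components is \emph{simple} if it is $P^2$-irreducible, its boundary is incompressible, and every connected, two-sided, properly embedded incompressible surface of Euler characteristic zero in it is boundary parallel. Such a manifold is aspherical. We quote four results.

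\begin{enumerate}
\item (Myers~\cite[Theorem 1.1]{myers}.) In a compact connected $3$-manifold whose boundary is empty or consists of tori, every null-homotopic loop, and more generally every orientation-preserving loop, is freely homotopic to a knot with simple exterior.
\item (Waldhausen~\cite[Theorem 7.1]{waldhausen}.) Let $Q$ be a compact, connected, orientable, irreducible $3$-manifold with nonempty incompressible boundary, other than an $I$-bundle. A diffeomorphism of $Q$ that is homotopic to the identity is isotopic to the identity.
\item (JSJ decomposition~\cite{JS,johannson}; see~\cite{BS} for the nonorientable case.) A closed $P^2$-irreducible $3$-manifold has, up to isotopy, a unique minimal family of disjoint two-sided incompressible tori and Klein bottles that cuts it into Seifert fibered pieces and pieces in which all such surfaces are boundary parallel.
\item (Cerf~\cite{cerf}.) Every orientation-preserving diffeomorphism of $S^3$ is isotopic to the identity. Consequently, any gluing of two $4$-balls along their boundaries gives $S^4$, and a diffeomorphism of a solid torus that fixes the boundary pointwise is isotopic to the identity rel boundary.
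\end{enumerate}

As usual, Cerf's theorem lets us read PL isotopy results for $3$-manifolds smoothly. Orientability matters only at our one use of~(2). Section~\ref{S:nonorientable} supplies that step for nonorientable $M$.

\section{Building the exotic pair}\label{S:construct}

Here is the plan. To a suitable framed link $L\subset M$ we associate a manifold $W(L)$, and we take $V=W(L)$ and $V'=W(f(L))$. A diffeomorphism $V\to V'$ will give a diffeomorphism of $W$ that carries $L$ to $f(L)$. If $L$ has no symmetries, the boundary value of this map must be isotopic to $f$, which is impossible. We find the link first, and then define $W(L)$.

\subsection{A link without symmetries}

\begin{proposition}\label{P:link}
Every closed connected $3$-manifold $M$ contains a link $K\cup O\cup C$ of three null-homotopic knots, with simple exterior, such that any diffeomorphism of $M$ taking each of the three knots to itself is isotopic to the identity.
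\end{proposition}

\begin{proof}
By Myers' theorem there is a null-homotopic knot $K\subset M$ with simple exterior $Q$. Inside a small ball in $Q$, choose a disk $\delta$, a base point $x\notin\delta$, and a loop $t$ at $x$ that crosses the interior of $\delta$ once. Put $O=\partial\delta$. Let $a_1=1,a_2,\dots,a_r$ be distinct elements generating $\pi=\pi_1(Q,x)$, represented by loops that miss $\delta$. Apply Myers' theorem again, this time in the exterior of $K\cup O$, to the loop
\[
c=(a_1\,t\,a_1^{-1})(a_2\,t^2a_2^{-1})\cdots(a_r\,t^ra_r^{-1}).
\]
We obtain a knot $C$, homotopic to $c$ in $Q-O$, such that $K\cup O\cup C$ has simple exterior. Both $O$ and $C$ are null-homotopic in $Q$.

The universal cover $\wt Q$ is simply connected. Hence disjoint loops in it have a linking number, whose absolute value is preserved by diffeomorphisms. The lifts of $O$ are knots, permuted freely and transitively by $\pi$, and the same holds for $C$. Fix a lift of the small ball, containing lifts $\wt x$ and $\wt O$. The lift of $c$ at $\wt x$ passes $j$ times, in the same direction, through the lift of $\delta$ bounded by $a_j\wt O$, for $j=1,\dots,r$. It meets no other lift of $\delta$. Lifting the homotopy from $c$ to $C$ therefore gives a lift $\wt C$ with
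\begin{equation}\label{E:lk}
\bigl|\lk(\wt C,a\wt O)\bigr|=
\begin{cases}
j&\text{if }a=a_j,\\
0&\text{for all other }a\in\pi.
\end{cases}
\end{equation}

Now let $h$ be a diffeomorphism of $M$ preserving each of $K$, $O$ and $C$. By uniqueness of tubular neighborhoods in $M-(O\cup C)$, we may assume that $h(Q)=Q$. Choose the lift $\wt h\colon\wt Q\to\wt Q$ that takes $\wt C$ to itself. It permutes the lifts of $O$, so by~\eqref{E:lk} it takes each $a_j\wt O$ to itself. In particular it preserves $\wt O$. The deck transformation $\wt h a_j\wt h^{-1}$ thus takes $\wt O$ to $a_j\wt O$, and so equals $a_j$. It follows that
\begin{equation}\label{E:commute}
\wt h\,a=a\,\wt h\qquad\text{for all }a\in\pi.
\end{equation}

Since $Q$ is aspherical, $h|_Q$ is homotopic to the identity. Moreover $Q$ is not an $I$-bundle, because an $I$-bundle bounded by an incompressible torus contains an essential annulus. So $h|_Q$ is isotopic to the identity, by Waldhausen's theorem if $M$ is orientable and by Lemma~\ref{L:nonorientable} otherwise. Extend this isotopy over $M$. What remains is a diffeomorphism supported in the solid torus around $K$, and this is isotopic to the identity.
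\end{proof}

\subsection{Attaching slice disk exteriors}

Write
\[
S^4=\partial(D^2\times B^3)=(S^1\times B^3)\cup(D^2\times S^2).
\]
Deleting a small open ball from the interior of $D^2\times S^2$ leaves a $4$-ball containing the framed circle $S^1\times 0\subset S^1\times B^3$. Call any diffeomorphic copy of this a \emph{standard} framed circle in a ball.

\begin{definition}
Given a framed link $L\subset M$, push it to the middle level of $M\times I$ and add the $I$ direction to its framing. We call $L$ \emph{admissible} if the resulting framed circles are standard in disjoint balls in the interior of $M\times I$.
\end{definition}

The components of an admissible link are null-homotopic, and diffeomorphisms of $M$ preserve admissibility.

\begin{lemma}\label{L:framing}
A link with null-homotopic components has an admissible framing.
\end{lemma}

\begin{proof}
Homotopic links in a $4$-manifold are isotopic, so the pushed-in link is standard apart from its framing. On each component, a given framing differs from the standard one by a loop in $\mathrm O(3)$. A full twist in $M$ changes this loop by the generator of $\pi_1\mathrm{SO}(3)=\Z/2$, so we can arrange that it is homotopic to a constant. A constant does no harm, since $\mathrm O(3)$ acts on $\partial(D^2\times B^3)$ preserving the splitting.
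\end{proof}

For $i\geq1$, let $J_i=T_{2,2i+1}\mathbin{\#}-T_{2,2i+1}$ be the sum of a torus knot and its reversed mirror image. It bounds a slice disk $\Delta_i\subset B^4$, which we parametrize by the unit disk in $\mathbb C$. Let $Z_i$ be the exterior of $\Delta_i$ and $E_i$ the exterior of $J_i$. Thus
\[
B^4=Z_i\cup(D^2\times\Delta_i),\qquad
\partial Z_i=E_i\cup(S^1\times\Delta_i).
\]
The two factors of $\partial E_i=S^1\times\partial\Delta_i$ are the meridian and the longitude of $J_i$.

Let $L=L_1\cup\dots\cup L_n$ be an admissible link in $M=\partial W$, with exterior $P$ and framing $\phi_i\colon S^1\times D^2\to M$. Use $\phi_i$ to glue $Z_i$ to $W$ along $S^1\times\Delta_i$, and set
\[
W(L)=W\cup Z_1\cup\dots\cup Z_n,\quad\text{so that}\quad
\partial W(L)=P\cup E_1\cup\dots\cup E_n.
\]

\begin{lemma}\label{L:homotopy}
The inclusion $W\to W(L)$ is a homotopy equivalence.
\end{lemma}

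\begin{proof}
Each attaching map $\phi_i$ is null-homotopic. Hence $W(L)$ is homotopy equivalent, rel $W$, to $W$ with the spaces $Z_i/(S^1\times\Delta_i)=B^4/(D^2\times\Delta_i)$ attached at points. These spaces are contractible.
\end{proof}

To undo the construction, we attach the $Z_i$ a second time. Call a diffeomorphism $g_i\colon E_i\to E_i$ \emph{diagonal} if its restriction to $S^1\times\partial\Delta_i$ is a product map $\rho_i$, each factor of which is the identity or complex conjugation. The same formula defines $\rho_i$ on $D^2\times\Delta_i$. Given diagonal maps $g=(g_1,\dots,g_n)$, take a new copy $Z_i^+$ of each $Z_i$ and form
\[
W(L,g)=W(L)\cup Z_1^+\cup\dots\cup Z_n^+,
\]
identifying $y\in E_i\subset\partial W(L)$ with $g_i(y)\in\partial Z_i^+$. The boundary of $W(L,g)$ contains the link $L^+$ of cores of the solid tori $S^1\times\Delta_i\subset\partial Z_i^+$.

\begin{lemma}\label{L:undo}
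For any admissible $L$ and any diagonal maps $g$, there is a diffeomorphism $(W(L,g),L^+)\cong(W,L)$. In particular, $W(L)$ embeds in $W$.
\end{lemma}

\begin{proof}
Put $Y_i=Z_i\cup_{g_i}Z_i^+$, and write $S^2=D_-\cup D_+$ as the double of the unit disk. Identify $\partial Y_i$ with $S^1\times S^2$ by sending the solid torus in $\partial Z_i$ to $S^1\times D_-$ by the identity, and the one in $\partial Z_i^+$ to $S^1\times D_+$ by $\rho_i$. Then
\begin{equation}\label{E:sphere}
Y_i\cup(D^2\times S^2)
=\bigl(Z_i\cup (D^2\times D_-)\bigr)\cup\bigl(Z_i^+\cup (D^2\times D_+)\bigr)\cong S^4.
\end{equation}
Indeed, both halves are $4$-balls because $\rho_i$ extends over $D^2\times\Delta_i$, and Cerf's theorem applies.

The manifold $W(L,g)$ is $W$ with each $Y_i$ attached along $S^1\times D_-$ by $\phi_i$, and $L_i^+$ is the core of $S^1\times D_+$. Let $W_0$ be the result of attaching copies of $S^1\times B^3$ in place of the $Y_i$. This only thickens $W$ over a neighborhood of $L$, and pressing the thickening back into a collar gives $(W_0,L^+)\cong(W,L)$. Under this diffeomorphism the concentric copies of $S^1\times\frac12B^3$ become framed neighborhoods of the pushed-in components of $L$. So they are standard in disjoint interior balls.

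Replacing the $i$th copy of $S^1\times\frac12B^3$ by $Y_i$, for every $i$, turns $W_0$ into $W(L,g)$, since the rest of $S^1\times B^3$ becomes a collar on $\partial Y_i$. As the circles are standard, this replacement forms the connected sum of $W_0$ with the manifolds $Y_i\cup(D^2\times S^2)$. By~\eqref{E:sphere}, the result is diffeomorphic to $W_0$ rel boundary.
\end{proof}

\section{Proof of Theorems~\ref{T:general} and~\ref{T:contractible}}

\begin{proof}[Proof of Theorem~\ref{T:general}]
Apply Proposition~\ref{P:link} in each component of $M$. Let $L=L_1\cup\dots\cup L_n$ be the union of the resulting links, framed by Lemma~\ref{L:framing}, and let $P$ be its exterior. Give $f(L)$ the order and framing transported by $f$, and put
\[
V=W(L),\qquad V'=W(f(L)).
\]
By Lemmas~\ref{L:homotopy} and~\ref{L:undo}, both manifolds are homotopy equivalent to $W$ and embed in $W$. The map $F$ on $W$ and the identity maps of the $Z_i$ fit together to give a homeomorphism $V\to V'$, which is a diffeomorphism on the boundary. Suppose, for a contradiction, that there is a diffeomorphism $G\colon V\to V'$.

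\smallskip
\noindent\textbf{Claim:} After an isotopy, $G$ takes each $E_i\subset\partial V$ to $E_i\subset\partial V'$ by a diagonal map $g_i$.

\smallskip
\noindent\textbf{Proof of claim:} The JSJ pieces of the composite knot exterior $E_i$ are two torus knot exteriors and a product $\Sigma_i$ of a pair of pants with a circle. The piece $\Sigma_i$ contains $\partial E_i$, and its circle factor is the meridian of $J_i$. Each component of $P$ is simple. None is Seifert fibered, since it would then contain an essential vertical annulus joining two of its three boundary tori. Thus the JSJ pieces of $\partial V$ are the components of $P$ together with the Seifert pieces of the $E_i$. The same description applies to $\partial V'$, with $f(P)$ in place of $P$.

Isotope $G$ to take pieces to pieces. Then it takes $P$ to $f(P)$, and hence takes each $E_i$ to some $E_j$. The Alexander polynomial of $J_i$ has degree $4i$, so $j=i$. The induced map of $\partial E_i$ preserves the longitude up to sign, because the longitude generates the kernel of $H_1(\partial E_i)\to H_1(E_i)$. It preserves the meridian up to sign, because the meridian generates the center of $\pi_1\Sigma_i$. A diffeomorphism of a torus is determined up to isotopy by its action on homology, so a further isotopy near the tori makes each $G|_{E_i}$ diagonal. This proves the claim.

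\smallskip
We may take $G$ to be a product on collars. Extending it by the identity on each $Z_i^+$ gives a diffeomorphism
\[
\bigl(W(L,g),\,L^+\bigr)\longrightarrow\bigl(W(f(L),\id),\,f(L)^+\bigr).
\]
Lemma~\ref{L:undo}, applied to both sides, turns this into a diffeomorphism $\Phi\colon W\to W$ with $\Phi(L_i)=f(L_i)$ for all $i$. The map $f^{-1}\circ\Phi|_M$ preserves every $L_i$, and hence every component of $M$. By Proposition~\ref{P:link} it is isotopic to the identity. So $\Phi|_M$ is isotopic to $f$, and changing $\Phi$ in a collar produces a diffeomorphism of $W$ that extends $f$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:contractible}]
As in~\cite{AR}, take for $(W,f)$ the contractible relatively exotic manifold of~\cite{akbulut:cork}, or the relatively exotic homotopy circle of~\cite{akbulut:zeeman}, and use Theorem~\ref{T:general}.
\end{proof}

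\section{Nonorientable boundaries}\label{S:nonorientable}

It remains to replace Waldhausen's theorem in Proposition~\ref{P:link} when $M$ is nonorientable. We use its relative form, which holds without orientability~\cite{hatcher}: a diffeomorphism of a compact, sufficiently large, $P^2$-irreducible $3$-manifold that is homotopic to the identity rel boundary is isotopic to the identity rel boundary.

\begin{lemma}\label{L:nonorientable}
Let $Q$ be the exterior of a null-homotopic knot $K$ in a closed connected nonorientable $3$-manifold $M$, and suppose that $Q$ is simple. If a diffeomorphism $h$ of $Q$ has a lift $\wt h$ satisfying~\eqref{E:commute}, then $h$ is isotopic to the identity.
\end{lemma}

\begin{proof}
Let $A$ be a component of $\partial\wt Q$. It is a plane, whose stabilizer $H\cong\Z^2$ in $\pi=\pi_1Q$ is a peripheral subgroup. As $K$ is null-homotopic, the surjection $\pi\to\pi_1M$ kills $H$. The group $\pi_1M$ is infinite, since $\chi(M)=b_3(M)=0$ forces $b_1(M)>0$. So $H$ has infinite index, and $U=\wt Q/H$ is noncompact. It follows that $H_3(U,\partial U;\Z/2)=0$, so $H_2(\partial U;\Z/2)$ injects into $H_2(U;\Z/2)$. The latter group is $\Z/2$, because $U$ is aspherical with fundamental group $\Z^2$. Hence $A/H$ is the only torus in $\partial U$. By~\eqref{E:commute} the plane $\wt h(A)$ also has stabilizer $H$, and therefore $\wt h(A)=A$.

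Since $\wt h|_A$ commutes with $H$, the map $h$ acts trivially on $\pi_1\partial Q$, and we can isotope it to be the identity on $\partial Q$. The lifted isotopy preserves~\eqref{E:commute} and makes $\wt h|_A$ an element of $H$. A further isotopy, which slides $\partial Q$ around a loop of translations, makes $\wt h|_A$ the identity. By~\eqref{E:commute}, $\wt h$ is now the identity on all of $\partial\wt Q$. As $\wt Q$ is contractible and $\pi$ acts freely, $\wt h$ is equivariantly homotopic to the identity rel boundary. Thus $h$ is homotopic to the identity rel boundary, and the quoted theorem applies.
\end{proof}

\end{document}
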